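\documentclass[reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\begin{document}
\subjclass[2020]{35B45, 35B65, 35J62, 35Q60, 78A30}
\keywords{Born-Infeld equation, Point charges, Maximal hypersurfaces, Gradient estimate}

\title[The Born-Infeld potential of point charges]{A short proof of the regularity of the Born-Infeld potential of well separated point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the minimizer of the electrostatic Born-Infeld energy in $\R^N$, $N\ge3$, for finitely many point charges. Bonheure, Colasuonno and F\"oldes proved that it is a smooth solution of the field equation away from the charges, provided that an explicit inequality holds between their strengths and their distances. We give a short proof of this theorem, which also allows charges $N$ times as large. A truncation bounds the oscillation of the minimizer, and the maximum principle, applied to the Taylor approximations of the equation, keeps its gradient away from $1$. The only regularity result we quote is the classical one for smooth convex integrands with power growth.
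\end{abstract}

\maketitle

\section{Introduction}

In Maxwell's theory the field of a point charge has infinite energy. Born and Infeld \cite{BI} removed this divergence by using a nonlinear Lagrangian that imposes a maximal field strength. If this strength is normalized to $1$, the potential of a charge distribution $\varrho=\sum_{k=1}^n a_k\delta_{x_k}$ should satisfy
\begin{equation}\label{P}
-\mathrm{div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\sum_{k=1}^n a_k\delta_{x_k}\quad\mbox{in }\R^N,\qquad\lim_{|x|\to\infty}u(x)=0.
\end{equation}
Here $N\ge3$, $a_k\in\R$, and $S:=\{x_1,\dots,x_n\}$ is a set of $n$ distinct points. Over $\R^N\setminus S$, the equation says that the graph of $u$ is a maximal hypersurface in Lorentz-Minkowski space. The natural candidate for a solution is the unique minimizer $u_\varrho$ of
$$
I(u):=\int_{\R^N}\left(1-\sqrt{1-|\nabla u|^2}\right)dx-\sum_{k=1}^n a_ku(x_k)
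$$
on the convex set
$$
\mathcal X:=\left\{u\in\mathcal D^{1,2}(\R^N)\cap C^{0,1}(\R^N)\,:\,\|\nabla u\|_\infty\le1\right\},
$$
see \cite[Proposition 2.3]{BDP}. Since the integrand is not differentiable where $|\nabla u|=1$, minimality does not directly give the equation.

For bounded sources, Bartnik and Simon \cite{BS} showed that the only obstruction comes from light segments, along which the minimizer is affine with slope $1$, and that these extend to the boundary of the domain. Kiessling \cite{Kiessling} and Bonheure, d'Avenia and Pomponio \cite{BDP} deduced that $u_\varrho$ is smooth off the segments joining the charges. In \cite{BDP} the open segments are also shown to be regular if the charges are small or far apart. For $N=3$, a result with no restriction on the charges is stated in \cite{Kiessling}; a gap pointed out in \cite{BDP} is addressed by a duality argument in \cite{KiesslingC}. Light segments and weak solvability for rougher sources are studied in \cite{BIMM,DM}.

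Bonheure, Colasuonno and F\"oldes \cite[Theorem 1.2]{BCF} found an explicit sufficient condition, valid for all $N\ge3$. We prove their theorem in the following stronger form. Let $\omega_{N-1}$ be the area of the unit sphere of $\R^N$, and set
$$
Q_+:=\sum_{a_k>0}a_k,\qquad Q_-:=\sum_{a_k<0}|a_k|,\qquad c_N:=\frac{N-1}{N-2}\,\omega_{N-1}^{-\frac1{N-1}}.
$$

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{hyp}
c_N\left(Q_+^{\frac1{N-1}}+Q_-^{\frac1{N-1}}\right)<\min_{j\neq l}|x_j-x_l|.
\end{equation}
Then $u_\varrho\in C^\infty(\R^N\setminus S)\cap C(\R^N)$, and at every point of $\R^N\setminus S$
\begin{equation}\label{eq}
|\nabla u_\varrho|<1\qquad\mbox{and}\qquad\mathrm{div}\left(\frac{\nabla u_\varrho}{\sqrt{1-|\nabla u_\varrho|^2}}\right)=0.
\end{equation}
\end{theorem}

The hypothesis in \cite{BCF} is \eqref{hyp} with the larger constant $N^{1/(N-1)}c_N$. The proof given there determines the best constant in a Sobolev-type inequality by symmetrization, and uses comparison principles in $\R^N$ and in bounded domains. It also relies on Ecker's classification of isolated singularities \cite{Ecker} and, through \cite{BDP}, on the theory of \cite{BS}.

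We use none of these tools. A single competitor shows that the left-hand side of \eqref{hyp} bounds the oscillation of $u_\varrho$ (Lemma \ref{osc}). The theorem then follows from the triangle inequality and the next criterion, in which \eqref{hyp} is not assumed.

\begin{proposition}\label{crit}
Let $x_0\in\R^N\setminus S$ be such that
$$
u_\varrho(x_k)-u_\varrho(x_0)<|x_k-x_0|\quad\mbox{for all }k=1,\dots,n.
$$
Then $u_\varrho$ is of class $C^\infty$ and satisfies \eqref{eq} in a neighborhood of $x_0$.
\end{proposition}

This statement can also be extracted from \cite{BS}, but we prove it directly. We replace the integrand by its Taylor polynomials, as in \cite{FOP,Kiessling,BDP}, and estimate the gradients of the approximating solutions by Bernstein's method. The cut-off is the height of the graph above a hyperboloid. This idea comes from Bartnik's gradient estimate \cite{Bartnik}, in which a time function serves as cut-off; see also Cheng and Yau \cite{CY}. Our observation is that such an estimate holds for the Taylor approximations, uniformly in their order, by a computation of a few lines. As the approximating solutions are known to be smooth, no existence theory for maximal hypersurfaces is needed. As the criterion is one-sided, there is no need to study how light segments propagate.

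Section \ref{Sec2} fixes the notation and states the classical regularity theorem. In Section \ref{Sec3} we bound $u_\varrho$ and derive Theorem \ref{main} from Proposition \ref{crit}, which is proved in Section \ref{Sec4}.

\section{Preliminaries}\label{Sec2}

From now on we write $u:=u_\varrho$. Note that $-u$ is the minimizer corresponding to $-\varrho$. Recall that $\mathcal D^{1,2}(\R^N)$ consists of the functions in $L^{2N/(N-2)}(\R^N)$ with gradient in $L^2(\R^N)$. The elements of $\mathcal X$ are moreover $1$-Lipschitz, so they tend to $0$ at infinity and are bounded.

For $0\le s<1$ we have
$$
\sigma(s):=(1-s)^{-1/2}=\sum_{h=1}^\infty\alpha_hs^{h-1},\qquad\mbox{with }\alpha_1=1\mbox{ and all }\alpha_h>0.
$$
For $s\ge0$ and $p\in\R^N$, let
$$
\sigma_m(s):=\sum_{h=1}^m\alpha_hs^{h-1},\qquad
\lambda_m(s):=\frac{2s\,\sigma_m'(s)}{\sigma_m(s)},\qquad
F_m(p):=\sum_{h=1}^m\frac{\alpha_h}{2h}|p|^{2h}.
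$$
The convex functions $F_m$ increase to the function $F$ that equals $1-\sqrt{1-|p|^2}$ for $|p|\le1$ and $+\infty$ for $|p|>1$. Also, $\nabla F_m(p)=\sigma_m(|p|^2)p$.

\begin{lemma}\label{large}
For every $C>0$ there is $\bar s\in(0,1)$ such that, for all large $m$, both $\sigma_m>C$ and $\lambda_m>C$ on $[\bar s,\infty)$.
\end{lemma}

\begin{proof}
Clearly $\sigma_m$ is nondecreasing. So is $\lambda_m$, because $\lambda_m(e^t)$ is the derivative of $2\log\sum_{h\le m}\alpha_he^{(h-1)t}$, which is convex by H\"older's inequality. On $[0,1)$ the two functions converge to $(1-s)^{-1/2}$ and $s/(1-s)$. Take $\bar s$ at which both limits exceed $C$.
\end{proof}

The following is the classical solution of Hilbert's nineteenth problem, due to De Giorgi, Nash, Ladyzhenskaya and Ural'tseva.

\begin{theorem}[{\cite[Chapter 4]{LU}}]\label{classical}
Let $q\ge2$ and let $G\in C^\infty(\R^N)$ satisfy, for some $\Lambda\ge1$,
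$$
\Lambda^{-1}(1+|p|)^{q-2}|\xi|^2\le D^2G(p)(\xi,\xi)\le\Lambda(1+|p|)^{q-2}|\xi|^2\quad\mbox{for all }p,\xi\in\R^N.
$$
If $U\subset\R^N$ is open and $v\in W^{1,q}(U)\cap L^\infty(U)$ is a weak solution of the equation $\mathrm{div}\,(\nabla G(\nabla v))=0$, then $v\in C^\infty(U)$.
\end{theorem}

We apply it to $G(p)=\frac12\int_0^{|p|^2}\gamma(s)\,ds$, with $\gamma$ smooth, positive and nondecreasing, so that $D^2G(p)=\gamma(|p|^2)\,\mathrm{Id}+2\gamma'(|p|^2)\,p\otimes p$. The hypothesis holds with $q=2m$ if $\gamma=\sigma_m$, and with $q=2$ if $\gamma$ is constant for large $s$.

\section{Born-Infeld problem}\label{Sec3}

We bound $u$ by the truncation argument that is customary for equations with measure data, see e.g.\ \cite{BG}.

\begin{lemma}\label{osc}
We have $-c_NQ_-^{1/(N-1)}\le u\le c_NQ_+^{1/(N-1)}$ in $\R^N$.
\end{lemma}

\begin{proof}
Fix $x\in\R^N$ and $r>0$, and suppose that $t:=u(x)-r>0$. Let $T:=\min\{u^+,t\}$ and $\varepsilon\in(0,1)$. The gradient of $u-\varepsilon T$ equals $(1-\varepsilon)\nabla u$ a.e.\ in $\{0<u<t\}$ and $\nabla u$ a.e.\ elsewhere, so $u-\varepsilon T\in\mathcal X$. The first term of the series of $F$ gives $F(p)-F((1-\varepsilon)p)\ge\varepsilon(1-\frac\varepsilon2)|p|^2$ for $|p|\le1$. Since $0\le T\le t$, we get
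$$
0\le I(u-\varepsilon T)-I(u)\le-\varepsilon\left(1-\frac\varepsilon2\right)\int_{\R^N}|\nabla T|^2dx+\varepsilon Q_+t.
$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$, we obtain $\int_{\R^N}|\nabla T|^2dx\le Q_+t$.

On the other hand, $T=t$ on $\overline{B_r(x)}$ because $u$ is $1$-Lipschitz, and $T$ vanishes at infinity. By the Cauchy-Schwarz inequality, for every unit vector $\xi$
$$
t^2\le\frac{r^{2-N}}{N-2}\int_r^\infty|\partial_\rho T(x+\rho\xi)|^2\rho^{N-1}d\rho.
$$
Integration in $\xi$ yields $(N-2)\omega_{N-1}r^{N-2}t^2\le Q_+t$, that is,
$$
u(x)\le r+\frac{Q_+}{(N-2)\omega_{N-1}r^{N-2}}.
$$
This is trivially true if $t\le0$, so it holds for all $r>0$. Letting $r\to(Q_+/\omega_{N-1})^{1/(N-1)}$ gives the upper bound. The lower bound is the upper bound for $-u$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{main}]
Continuity is part of the definition of $\mathcal X$. Let $x_0\notin S$. If Proposition \ref{crit} applies at $x_0$ to $u$ or to $-u$, then $u$ is smooth and satisfies \eqref{eq} near $x_0$. Otherwise there are $j$ and $l$ such that
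$$
u(x_j)-u(x_0)\ge|x_j-x_0|\qquad\mbox{and}\qquad u(x_0)-u(x_l)\ge|x_0-x_l|.
$$
Then $u(x_j)>u(x_l)$, so $j\ne l$. Adding the two inequalities gives $u(x_j)-u(x_l)\ge|x_j-x_l|$, which contradicts Lemma \ref{osc} and \eqref{hyp}.
\end{proof}

\begin{remark}
Little is lost in Lemma \ref{osc}. For a single positive charge, the explicit radial solution attains the value obtained by replacing $\frac{N-1}{N-2}$ with $\int_0^\infty(1+s^{2N-2})^{-1/2}ds$ in $c_N$. For $N=3$ these numbers are $2$ and about $1.85$. The latter constant appears in a separate result of \cite{BCF} on two charges of opposite sign, which we do not reprove.
\end{remark}

\section{Approximating problem}\label{Sec4}

\begin{proof}[$\bullet$ Proof of Proposition \ref{crit}]
We may assume that $x_0=0$. Fix $R>2\|u\|_\infty$ with $S\subset B_R$, and let $\Omega:=B_R\setminus S$. On the compact set $\partial\Omega=\partial B_R\cup S$ we have $u(x)-u(0)<|x|$. Hence there is $\delta>0$ such that $B_\delta\subset\Omega$ and
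\begin{equation}\label{gap}
u(x)-u(0)\le|x|-3\delta\quad\mbox{for all }x\in\partial\Omega.
\end{equation}

\smallskip
{\it Step 1: Smooth approximations.} This step is a local version of \cite[Section 2]{Kiessling} and \cite[Theorem 5.2]{BDP}. For $m>N/2$, let $u_m$ minimize $\int_\Omega F_m(\nabla v)\,dx$ over $v\in u+W^{1,2m}_0(\Omega)$, and extend it by $u$ outside $\Omega$. By Morrey's embedding, $u_m$ is continuous in $\R^N$. By Theorem \ref{classical}, it is a smooth solution of
\begin{equation}\label{Pm}
\mathrm{div}\left(\sigma_m(|\nabla u_m|^2)\nabla u_m\right)=0\quad\mbox{in }\Omega.
\end{equation}
For $N/2<j\le m$ we have
$$
\int_\Omega F_j(\nabla u_m)\,dx\le\int_\Omega F_m(\nabla u_m)\,dx\le\int_\Omega F_m(\nabla u)\,dx\le\int_\Omega F(\nabla u)\,dx<\infty.
$$
Thus $(u_m-u)_{m\ge j}$ is bounded in $W_0^{1,2j}(\Omega)$ for each $j>N/2$. Along a subsequence, to which we restrict ourselves, $u_m$ converges to some $\bar u$ uniformly, and hence weakly in each $W^{1,2j}(\Omega)$. Weak lower semicontinuity, followed by monotone convergence as $j\to\infty$, gives $\int_\Omega F(\nabla\bar u)\,dx\le\int_\Omega F(\nabla u)\,dx$. In particular $|\nabla\bar u|\le1$ a.e. Since $\bar u=u$ outside $\Omega$, and so on $S$, we find that $\bar u\in\mathcal X$ and $I(\bar u)\le I(u)$. By uniqueness, $\bar u=u$.

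\smallskip
{\it Step 2: A differential inequality.} In $\Omega$ we write
$$
v:=u_m,\qquad s:=|\nabla v|^2,\qquad\zeta:=\log\sigma_m(s),\qquad b:=\frac{2\sigma_m'(s)}{\sigma_m(s)}\ge0,
$$
and we introduce the elliptic operator $L\phi:=\Delta\phi+b\,D^2\phi(\nabla v,\nabla v)$. Since $\nabla\zeta=\frac b2\nabla s=b\,D^2v\,\nabla v$, equation \eqref{Pm} reads
$$
\Delta v=-\nabla\zeta\cdot\nabla v,\qquad\mbox{or equivalently}\qquad Lv=0.
$$
Using first $\sigma_m''\ge0$ and then this equation, we compute
$$
\begin{aligned}
\Delta\zeta+|\nabla\zeta|^2=\frac{\Delta(\sigma_m(s))}{\sigma_m(s)}\ge\frac b2\Delta s
&=b|D^2v|^2+b\,\nabla v\cdot\nabla\Delta v\\
&=b|D^2v|^2-b\,D^2\zeta(\nabla v,\nabla v)-|\nabla\zeta|^2.
\end{aligned}
$$
As $|D^2v|^2\ge(\Delta v)^2/N$, it follows that
\begin{equation}\label{bochner}
L\zeta\ge\frac bN(\nabla\zeta\cdot\nabla v)^2-2|\nabla\zeta|^2.
\end{equation}

\smallskip
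{\it Step 3: The cut-off.} Let
$$
\psi(x):=u(0)+\sqrt{\delta^2+|x|^2}-2\delta,\qquad\tau:=v-\psi.
$$
Then $D^2\psi\le\delta^{-1}\mathrm{Id}$, and $|\nabla\psi|\le\theta^2$ in $B_R$ for some $\theta\in(0,1)$. By \eqref{gap}, $u-\psi\le-\delta$ on $\partial\Omega$. Since $u$ and $\psi$ are $1$-Lipschitz, $u-\psi\le2\delta$ everywhere and $u-\psi\ge\delta/2$ in $B_{\delta/4}$. By Step 1, for all large $m$
\begin{equation}\label{tau}
\tau<0\ \mbox{ on }\partial\Omega,\qquad\tau\le3\delta\ \mbox{ in }\Omega,\qquad\tau\ge\delta/4\ \mbox{ in }B_{\delta/4}.
\end{equation}
Moreover $L\tau=-L\psi\ge-(N+bs)/\delta$. Therefore, where $\tau>0$,
\begin{equation}\label{logtau}
\tau^2L(\log\tau)\ge-3(N+bs)-|\nabla\tau|^2-b(\nabla\tau\cdot\nabla v)^2.
\end{equation}

\smallskip
{\it Step 4: Maximum principle.} Define $K>N$, independently of $m$, by
$$
\left(\frac KN-1\right)(1-\theta)^2=1+\frac3{\theta^2}.
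$$
By \eqref{tau}, the function $\sigma_m(s)(\tau^+)^K$ has compact support in $\Omega$ and attains a positive maximum at some point $y$. At $y$ we have $\nabla\zeta=-K\nabla\tau/\tau$ and $L(\zeta+K\log\tau)\le0$. We multiply the last inequality by $\tau^2/K$ and insert \eqref{bochner} and \eqref{logtau}, to get
\begin{equation}\label{atmax}
\left(\frac KN-1\right)b(\nabla\tau\cdot\nabla v)^2\le(2K+1)|\nabla\tau|^2+3(N+bs)\quad\mbox{at }y.
\end{equation}
Suppose that $s(y)\ge\theta^2$. Then $|\nabla\psi|\le\theta|\nabla v|$ at $y$, so $\nabla\tau\cdot\nabla v\ge(1-\theta)s$ and $|\nabla\tau|^2\le4s$ there. Dividing \eqref{atmax} by $s$, we obtain
$$
\left(1+\frac3{\theta^2}\right)bs\le8K+4+\frac3{\theta^2}(N+bs),
\quad\mbox{that is,}\quad
\lambda_m(s(y))\le8K+4+\frac{3N}{\theta^2}.
$$
By Lemma \ref{large}, there is $s_1\in[\theta^2,1)$ such that $s(y)\le s_1$ for all large $m$, whether or not $s(y)\ge\theta^2$. The maximality of $y$ and \eqref{tau} now give
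$$
\sigma_m(|\nabla u_m|^2)\le\left(\frac{3\delta}{\delta/4}\right)^K\sigma_m(s_1)\le12^K\sigma(s_1)\quad\mbox{in }B_{\delta/4}.
$$
By Lemma \ref{large} again, there is $s_2<1$ such that $|\nabla u_m|^2\le s_2$ in $B_{\delta/4}$ for all large $m$.

\smallskip
{\it Step 5: Conclusion.} By uniform convergence, $|\nabla u|^2\le s_2<1$ a.e.\ in $B_{\delta/4}$. Hence $u+\varepsilon\varphi\in\mathcal X$ for $\varphi\in C_c^\infty(B_{\delta/4})$ and $|\varepsilon|$ small. Differentiating $I(u+\varepsilon\varphi)$ at $\varepsilon=0$ shows that $\mathrm{div}(\sigma(|\nabla u|^2)\nabla u)=0$ weakly in $B_{\delta/4}$. In this equation we may replace $\sigma$ by a smooth nondecreasing function $\gamma$ that equals $\sigma$ on $[0,s_2]$ and is constant on $[1,\infty)$. Theorem \ref{classical} with $q=2$ then gives $u\in C^\infty(B_{\delta/4})$, and \eqref{eq} holds pointwise in this ball.
\end{proof}

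\end{document}
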